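\documentclass[prd,twocolumn,amsmath,amssymb,floatfix,nofootinbib]{revtex4}
\usepackage{bm}

\begin{document}
\title{Coupled channel effects in the charmed mesons with any number of light mesons}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Coupled channel calculations of the charmed mesons stop at one hadron loop. We sum the nested loops to all orders, so that a state may contain any number of light mesons. The self-energy of every level becomes an average of its one-loop self-energy over the spectral function of the $D$ meson. We bound this function without any assumption on the shape of the wave functions or form factors. In particular, the $c\bar q$ probability obeys $Z\ge(1+2x_0)^{-1/2}$, where $x_0$ is the bare one-loop sum, and this bound is optimal. With the $^3P_0$ vertices of Hao, Sultan and Wang, the $c\bar u$ probability of the $D$ is $77.1\%$--$78.5\%$ instead of $79.2\%$, its mass is lowered by $400$--$445$~MeV instead of $360$~MeV, and its components with six or more quarks amount to $1.0\%$--$3.6\%$. We also give an explicit formula for the closed-channel shift of any level with a proved error below $3.5\%$, and bound the corrections to the widths and to the $S$-$D$ mixing.
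\end{abstract}

\maketitle

\section{Introduction}

A meson in the quark model is a $q\bar q$ bound state, but the pair creation that makes it decay also gives it two-meson components and shifts its mass~\cite{Heikkila}. These shifts are several hundred MeV, although much of the effect is common to a multiplet~\cite{Barnes,Burns}.

For the charmed mesons, Hao, Sultan and Wang~\cite{Hao} combined a nonrelativistic potential with $^3P_0$ loops. They obtained the $1S$, $2S$, $1P$, $2P$ and $1D$ spectrum and decay widths, found a $c\bar u$ probability of $79.2\%$ in the $D$, and described the $D_1^*(2600)$ and $D_1^*(2760)$ by $S$-$D$ mixing. Ni, Wu and Zhong used chiral vertices and a subtracted self-energy~\cite{Ni1}, and have recently reached the $3S$, $2P$, $2D$ and $1F$ levels~\cite{Ni2}.

All these calculations keep at most one light meson. However, if one fifth of the $D$ is a two-meson state, the same is true of the $D$ inside each loop. To our knowledge, the resulting multi-meson components have been neither summed nor bounded for the charmed spectrum.

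The summation has a history in other systems. Hecht {\it et al.} solved a self-consistent pion-loop equation for the nucleon numerically~\cite{Hecht}, and Dodd, Thomas and Alvarez-Estrada bounded the probability of $n$ pions in the nucleon~\cite{Dodd}. The same noncrossing equation describes a hole in an antiferromagnet~\cite{Kane}, whose wave function was given by Reiter~\cite{Reiter}, and an impurity in a large-$N$ matrix model~\cite{IP}. We take the equation and the form of the wave function from these works. Our contribution is a set of two-sided bounds on the solution, which turn published one-loop numbers into all-order results. We do not refit the potential, and so we claim no better agreement with the measured masses.

In Sec.~\ref{sec:form} we define and solve the model and prove the bounds. In Sec.~\ref{sec:res} we apply them to the charmed mesons. Section~\ref{sec:sum} is a summary.

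\section{Theoretical Formalism}\label{sec:form}

\subsection{One-loop model}

Let $H_A$ be the potential model Hamiltonian on a finite set of bare levels, and $T^\dagger$ the $^3P_0$ operator. The one-loop self-energy is
\begin{equation}
\Sigma^{(1)}_{AA'}(E)=\sum_{BC}\int d^3p\,
\frac{\langle A|T|BC;p\rangle\langle BC;p|T^\dagger|A'\rangle}{E-E_{BC}(p)+i0},
\end{equation}
where $B=D,D^*$ is the daughter, $C$ is a light meson, and $E_{BC}=\sqrt{m_B^2+p^2}+\sqrt{m_C^2+p^2}$. The masses and widths of Ref.~\cite{Hao} follow from $M=M_0+{\rm Re}\,\Sigma^{(1)}_{AA}(M)$ and $\Gamma^{(1)}=-2\,{\rm Im}\,\Sigma^{(1)}_{AA}$.

For $A=D$, we collect all channels in a measure $\lambda$ on the virtuality $w=E_{BC}-m_D$,
\begin{equation}
\int\!\lambda(dw)f(w)=\sum_{BC}\int\! d^3p\,|\langle BC;p|T^\dagger|D\rangle|^2 f(w).
\end{equation}
The one-loop mass shift is $-d$ and the one-loop $c\bar u$ probability is $1/(1+s)$, where
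\begin{equation}
d=\int\frac{\lambda(dw)}{w},\qquad s=\int\frac{\lambda(dw)}{w^2}.
\end{equation}
We assume only that $\lambda$ is finite, nonzero and supported on $w\ge w_0>0$. The $D^*\pi$ threshold allows $w_0=0.27$~GeV.

\subsection{Multi-meson model}

We extend the model by the following rules.
\begin{itemize}
\item[(i)] A daughter may emit further light mesons and reabsorb them in the reverse order, so the loops are nested. Each emission costs its one-loop energy, recoil included.
\item[(ii)] A $D^*$ daughter is dressed in the same way as a $D$, as required by spin symmetry in the heavy quark limit. The two-meson thresholds keep their physical values.
\item[(iii)] As in Ref.~\cite{Hao}, the light mesons are elementary, and the $1S$ levels do not mix with excited levels through loops.
\end{itemize}
Everything below is exact for this model.

Let $T_0$ be the bare vertex, and let $\lambda_0$, $d_0$ and $x_0=\int\lambda_0/w^2$ be built from it. The cloud of a daughter lives in $\mathcal F=\bigoplus_{n\ge0}L^2(\lambda_0)^{\otimes n}$, with empty state $\Omega$ and Hamiltonian
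\begin{equation}
h=\sum_i w_i+\ell+\ell^\dagger .
\end{equation}
Here $(\ell^\dagger\phi)(w_1,\dots,w_{n+1})=\phi(w_1,\dots,w_n)$ is bounded, so $h$ is self-adjoint and bounded below. We call the bottom of its spectrum $-\Delta$. In the full Hamiltonian, the energy $E_{BC}$ of each channel is replaced by $E_{BC}+h+\Delta$, and $T_0^\dagger$ produces the daughter in the state $\Omega$. For the $D$ itself this gives $m_D+\Delta+h$ when its bare mass is $m_D+\Delta$. Thus the parent and the daughters are dressed consistently, and $-\Delta$ is the exact mass shift.

Separating the first meson emitted gives $\mathcal F=\mathbb C\Omega\oplus(L^2(\lambda_0)\otimes\mathcal F)$. The diagonal block of $h$ on the second part is $w+h$, so $h+\Delta\ge w_0$ on the vectors orthogonal to $\Omega$. By the min-max principle, the spectrum of $h+\Delta$ below $w_0$ is one simple eigenvalue at zero, whose eigenvector $\psi$ is not orthogonal to $\Omega$. The exact $c\bar q$ probability is $Z=|\langle\Omega|\psi\rangle|^2>0$, and the propagator is
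\begin{equation}
G(y)=\langle\Omega|\frac1{h+\Delta+y}|\Omega\rangle
=Z\left[\frac1y+\int\frac{\sigma(d\epsilon)}{y+\epsilon}\right].
\label{G}
\end{equation}
The positive measure $\sigma$ lies on $\epsilon\ge w_0$ and has total weight $1/Z-1$.

Eliminating the second part of $\mathcal F$ gives $1/G(y)=y+\Delta-\int\lambda_0(dw)G(y+w)$. Since $1/G$ vanishes at $y=0$,
\begin{align}
\Delta&=\int\lambda_0(dw)\,G(w),\label{Delta}\\
\frac1{G(y)}&=y+\int\lambda_0(dw)\,[G(w)-G(w+y)].\label{dyson}
\end{align}
Repeating the elimination gives the components of $\psi$,
\begin{equation}
\psi_n=(-1)^n\sqrt Z\prod_{i=1}^nG(S_i),\quad S_i=w_1+\dots+w_i .
\label{psi}
\end{equation}

The same elimination for arbitrary bare states gives the exact self-energy. Let $\Sigma^{(1)}$ be computed with a vertex $T=Z^{k/2}T_0$, where the choice of $k$ is discussed in Sec.~\ref{sec:res}. Then Eq.~(\ref{G}) gives
\begin{equation}
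\Sigma(E)=Z^{1-k}\left[\Sigma^{(1)}(E)+\int\sigma(d\epsilon)\,\Sigma^{(1)}(E-\epsilon)\right].
\label{conv}
\end{equation}
The masses, widths and mixings follow from the matrix $E-H_A-\Sigma(E)$. One measure $\sigma$ serves for all levels.

\subsection{Bounds on the dressed propagator}

We define
\begin{gather}
F(y)=\frac{yG(y)}Z,\qquad \xi(dw)=\frac{Z^2\lambda_0(dw)}{w^2},\nonumber\\
x=\int\xi=Z^2x_0 .
\end{gather}
The function $F$ rises from $1$ to $1/Z$ on $y>0$, and $x$ is the one-loop sum with the vertex between dressed states. Our main result is that, for every $\lambda_0$,
\begin{gather}
Z^2+2x\ge1,\quad\text{that is,}\quad Z\ge(1+2x_0)^{-1/2},\label{low}\\
(1-Z)(1-Z-x)(2-x)^2\ge Zx^3,\label{up}\\
\frac{Zd_0}{1-x/2}\le\Delta\le d_0 .\label{mass}
\end{gather}
Equation~(\ref{up}) sharpens the standard inequality $Z\le1-x$~\cite{Kane}. The right side of Eq.~(\ref{low}) is familiar as a leading-logarithm solution of nested loop equations (see, e.g., Ref.~\cite{BK}). Here it is a bound.

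For the proof, write $\mu=Z(\delta_0+\sigma)$, with $\delta_0$ the unit mass at zero. Let $\tau$ be the distribution of $t=w+\epsilon$ under the weight $Z\lambda_0(dw)\mu(d\epsilon)/t^2$. Inserting Eq.~(\ref{G}) in the right side of Eq.~(\ref{dyson}) gives $1/F(y)=Z+\int\tau(dt)\,t/(t+y)$. The limit $y\to0$ shows that $\int\tau=1-Z$, so that
\begin{equation}
\frac1{F(y)}=Z+\int\frac{t\,\tau(dt)}{t+y}=1-\int\frac{y\,\tau(dt)}{t+y}.
\label{tau}
\end{equation}
The term $\epsilon=0$ shows that $\tau\ge\xi$. The distribution of $w$ under the same weight is $\nu(dw)=K(w)\xi(dw)$, where
\begin{equation}
K(y)=1+\int\sigma(d\epsilon)\Big(\frac y{y+\epsilon}\Big)^2,\quad 1\le K\le F,
\end{equation}
and $\int\nu=1-Z$. Using $t\ge w$ in the first form of Eq.~(\ref{tau}) and $\tau\ge\xi$ in the second, we find
\begin{equation}
Z+\int\frac{w\,\nu(dw)}{w+y}\le\frac1{F(y)}\le1-\int\frac{y\,\xi(dw)}{w+y}.
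\label{two}
\end{equation}

We now use the fact that the kernel $w'/(w+w')$ and its transpose add up to one. The left inequality in Eq.~(\ref{two}) then gives
\begin{equation}
x=\int\frac\nu K\ge\int\frac\nu F\ge Z(1-Z)+\frac{(1-Z)^2}2=\frac{1-Z^2}2,
\end{equation}
which is Eq.~(\ref{low}).

Let $\langle\cdot\rangle$ denote the average with $\xi/x$. The right inequality gives $\langle1/F\rangle\le1-x/2$, and hence
\begin{equation}
\langle F\rangle\ge\frac1{1-x/2}.
\label{avF}
\end{equation}
The Cauchy-Schwarz inequality for $\sigma$ reads $(F-1)^2\le(1/Z-1)(K-1)$. Also $\langle K-1\rangle=(1-Z-x)/x$. Therefore
\begin{equation}
\frac{1-Z}Z\,\frac{1-Z-x}x\ge\langle F-1\rangle^2\ge\Big(\frac x{2-x}\Big)^2,
\end{equation}
which is Eq.~(\ref{up}).

By Eq.~(\ref{Delta}), $\Delta/(Zd_0)$ is the average of $F$ with the normalized weight $w\xi(dw)/(Z^2d_0)$. The upper bound in Eq.~(\ref{mass}) follows from $F\le1/Z$. For the lower bound, we symmetrize and use $w^2+w'^2\ge(w+w')^2/2$ to obtain
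\begin{equation}
\iint\frac{w^2\,\xi(dw)\xi(dw')}{w+w'}\ge\frac x2\,Z^2d_0 .
\end{equation}
By Eq.~(\ref{two}), the average of $1/F$ with this weight is at most $1-x/2$. Jensen's inequality completes the proof.

Known thresholds improve the upper bound on $\Delta$. Divide the channels into groups $c$, with $w\ge w_c$ and weight $x_c$ in $\xi$. We have $\Delta=d_0-Z^{-1}\int\xi\varphi$, where
\begin{equation}
\varphi(w)=w\Big[\frac1Z-F(w)\Big]=\int\sigma(d\epsilon)\frac{w\epsilon}{w+\epsilon}
\end{equation}
is increasing. Since $\nu\ge\xi$, Eq.~(\ref{two}) gives $F(w_c)\le1/(Z+Y_c)$ with $Y_c=\sum_{c'}x_{c'}w_{c'}/(w_{c'}+w_c)$. Hence
\begin{equation}
\Delta\le d_0-\frac1{Z^2}\sum_c\frac{x_cw_cY_c}{Z+Y_c}.
\label{thr}
\end{equation}

Next let $P_n=\|\psi_n\|^2$ be the probability of $n$ light mesons. Equations~(\ref{psi}) and (\ref{avF}) give $P_1=Zx\langle F^2\rangle\ge Zx/(1-x/2)^2$. Equation~(\ref{psi}), with $G(y)\ge Z/y$ and $\|(h+\Delta+y)^{-1}\Omega\|^2=|G'(y)|\ge Z/y^2$, gives
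\begin{align}
P_{\ge2}&=Z\iint\lambda_0(dw)\lambda_0(dw')\,G(w)^2|G'(w+w')|\nonumber\\
&\ge\iint\frac{w'^2\,\xi(dw)\xi(dw')}{(w+w')^2}\ge\frac{x^2}4 .
\end{align}
Thus
\begin{equation}
\frac{x^2}4\le P_{\ge2}\le1-Z-\frac{Zx}{(1-x/2)^2}.
\label{P2}
\end{equation}
The sum of $\prod_iS_i^{-1}$ over the orderings of the $w_i$ equals $\prod_iw_i^{-1}$. With $G(y)\le1/y$, this gives $P_n\le Zx_0^n/n!$, a factorial bound of the type found in Ref.~\cite{Dodd}. Its sum yields only $Z\ge e^{-x_0}$, which Eq.~(\ref{low}) improves for every $x_0>0$.

\subsection{Optimality}

Equation~(\ref{low}) cannot be improved at any $x_0$. To see this, let $\lambda_0$ have weights $\lambda_j=x_0w_j^2/n$ at the points $w_j=n^jw_0$, $j=1,\dots,n$, with $n\ge2$. Put
\begin{equation}
a_j=\lambda_j|G'(w_j)|\le\frac{x_0}n,\qquad U_j=1+\sum_{i\ge j}a_i .
\end{equation}
Then $U_{n+1}=1$, and the slope of Eq.~(\ref{dyson}) at $y=0$ gives $U_1=1/Z$. In Eq.~(\ref{dyson}) at $y=w_j$, we use the convexity of $G$ for $i\ge j$ and $G(w_i)\le1/w_i$ for $i<j$. This gives
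\begin{equation}
\frac1{w_jG(w_j)}\le U_j+\frac{x_0}n\le\Big(1+\frac{2x_0}n\Big)U_{j+1}.
\end{equation}
The derivative of Eq.~(\ref{dyson}), together with the fact that $y^2|G'(y)|$ increases, gives
\begin{align}
|G'(w_j)|&=G(w_j)^2\Big[1+\sum_i\lambda_i|G'(w_i+w_j)|\Big]\nonumber\\
&\ge G(w_j)^2\,U_{j+1}(1+1/n)^{-2}.
\end{align}
Combining these two inequalities with $U_j^2-U_{j+1}^2\ge2U_{j+1}a_j$ and summing over $j$, we obtain
\begin{equation}
\frac1{Z^2}-1\ge\frac{2x_0}{(1+1/n)^2(1+2x_0/n)^2}.
\end{equation}
Equality in Eq.~(\ref{low}) is therefore approached as $n\to\infty$.

At the other extreme, let $\lambda_0$ sit at a single point. Then Eqs.~(\ref{dyson}) and (\ref{psi}) give $1/Z=1+x_0-\frac34x_0^2+O(x_0^3)$, or $Z=1-x-x^2/4+O(x^3)$. This saturates Eq.~(\ref{up}) through second order.

\section{Results and discussions}\label{sec:res}

We take as exact inputs the values of Ref.~\cite{Hao},
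\begin{equation}
d=360~{\rm MeV},\qquad s=20.8/79.2=0.2626 .
\end{equation}
The pseudoscalar channels contribute $6.3/79.2$ to $s$, with $w_c=270$~MeV. The $\rho$ and $\omega$ channels contribute $14.5/79.2$, with $w_c=770$~MeV.

A one-loop calculation does not distinguish bare and dressed vertices, so we must choose $k$ in $T=Z^{k/2}T_0$. This sets $x=Z^{2-k}s$ and $d_0=Z^{-k}d$. Our main choice is $k=1$, for which the mass and width formulas of Ref.~\cite{Hao} are exactly the first term of Eq.~(\ref{conv}). The choice $k=2$ reads $T$ as the coupling between dressed ground states, and $k=0$ reads it as the bare coupling.

A bare vertex with the required property exists in each case. For $k=0$ this is trivial. Otherwise put $\lambda_0=g\lambda$, so that the condition is $gZ^k=1$. The left side vanishes at $g=0$, and it is continuous because the ground state is simple and isolated. By Eq.~(\ref{low}), it is at least $g(1+2gs)^{-k/2}$. A solution therefore exists for all $s$ when $k=1$, and for $s<1/2$ when $k=2$. The bounds apply to every solution.

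\subsection{Ground state}

Table~\ref{tab:D} follows from Eqs.~(\ref{low})--(\ref{mass}), (\ref{thr}) and (\ref{P2}). For $k=1$, Eq.~(\ref{low}) reads
\begin{equation}
Z\ge\sqrt{1+s^2}-s=0.7713 .
\end{equation}
At $Z=0.785$, the two sides of Eq.~(\ref{up}) are $0.0061$ and $0.0069$. The left side falls and the right side grows with $Z$, so $Z<0.785$. Since $x\ge0.2025$, Eq.~(\ref{mass}) gives $\Delta\ge400$~MeV. In Eq.~(\ref{thr}), $Y_c/Z=0.175$ and $0.112$ for the two groups, so $\Delta\le(360-17.4)/Z<445$~MeV.

\begin{table}[t]
\caption{\label{tab:D}All-order results for the $D$ meson. Intervals are rounded outward.}
\begin{tabular}{lccc}
\hline\hline
 & $Z$ (\%) & $\Delta$ (MeV) & $P_{\ge2}$ (\%)\\
\hline
One loop~\cite{Hao} & 79.2 & 360 & 0\\
$k=1$ & 77.1--78.5 & 400--445 & 1.0--3.6\\
$k=2$ & 68.9--72.2 & 573--710 & 1.7--7.2\\
$k=0$ & 80.9--81.8 & 318--346 & 0.7--2.4\\
\hline\hline
\end{tabular}
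\end{table}

For $k=1$, the multi-meson states thus lower the $D$ by a further $40$--$85$~MeV, although they carry only a few percent of the probability. The bare mass must be $2265$--$2310$~MeV, rather than $2225$~MeV, to reproduce $m_D$. The one-loop values of $Z$ and $\Delta$ lie outside the allowed intervals for all three choices of $k$. We use $k=1$ from now on.

\subsection{Excited $S$-, $P$- and $D$-wave states}

For a channel that is closed at the energy $E$, Eq.~(\ref{conv}) becomes
\begin{equation}
\Sigma_{AA}^{BC}(E)=-\int d^3p\,|\langle BC;p|T^\dagger|A\rangle|^2\,\frac{F(y)}y,
\label{closed}
\end{equation}
with $y=E_{BC}-E$. All orders are therefore included by inserting one universal factor in the one-loop integral.

This factor is given, to a proved accuracy, by
\begin{equation}
F_1(y)=\left[1-Z_-\int\frac{\lambda(dw)}{w^2}\,\frac y{y+w}\right]^{-1},
\label{F1}
\end{equation}
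with $Z_-=0.771$. Indeed, $\tau-Z_-\lambda/w^2$ is a positive measure of weight $1-Z-Z_-s$. Equation~(\ref{tau}) then gives $0\le1/F_1-1/F\le1-Z-Z_-s$. Multiplying by $F\le1/Z$, we find
\begin{equation}
1\le\frac{F(y)}{F_1(y)}\le\frac1{Z_-}-s<1.035\qquad(y>0).
\label{acc}
\end{equation}

The vertex functions needed in Eq.~(\ref{F1}) are not tabulated in Ref.~\cite{Hao}, but the published shifts already give an enclosure. Let $y_c$ be the distance from $E$ to the threshold, and put $\bar w=d/s=1371$~MeV. Since $F$ increases, Eq.~(\ref{two}) and Jensen's inequality give, for $y\ge y_c$,
\begin{equation}
\frac{xy_c}{\bar w+(1-x)y_c}\le F(y)-1\le\frac1Z-1\le0.2966 .
\label{encl}
\end{equation}
Table~\ref{tab:ex} applies this to the closed $\rho$ and $\omega$ channels, which supply most of the one-loop shift of the levels listed. Every correction is attractive. The intervals are wide because only the integrated shifts are used. With the vertex functions, Eq.~(\ref{acc}) reduces each interval to less than $17$~MeV.

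\begin{table}[t]
\caption{\label{tab:ex}Downward shifts (in MeV) from the closed channels with $V=\rho,\omega$, evaluated at the masses $M$ of Ref.~\cite{Hao}. The one-loop columns are from that work. The last column is the additional shift from all higher orders, using Eq.~(\ref{encl}) with thresholds of $2640$ and $2782$~MeV.}
\begin{tabular}{ccccc}
\hline\hline
State & $M$ & $DV$ & $D^*V$ & Higher orders\\
\hline
$1^3S_1$ & 2007 & 57 & 263 & 24--95\\
$2^1S_0$ & 2551 & 105 & 224 & 8--98\\
$2^3S_1$ & 2658 & open & 271 & 4--81\\
$1^3P_0$ & 2261 & 0 & 329 & 19--98\\
$1P$ & 2378 & 95 & 229 & 14--97\\
$1P'$ & 2454 & 75 & 273 & 12--104\\
$1^3P_2$ & 2468 & 71 & 249 & 11--95\\
$1^3D_1$ & 2759 & open & 365 & 1--109\\
$1D$ & 2732 & open & 234 & 1--70\\
$1^3D_3$ & 2756 & open & 238 & 0--71\\
\hline\hline
\end{tabular}
\end{table}

\subsection{Strong decays and $S$-$D$ mixing}

The imaginary part of Eq.~(\ref{conv}) gives the width function
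\begin{equation}
\Gamma(E)=\Gamma^{(1)}(E)+\int\sigma(d\epsilon)\,\Gamma^{(1)}(E-\epsilon).
\end{equation}
The two-body part is unchanged. The second term describes decays with two or more light mesons, and
\begin{equation}
0\le\Gamma(E)-\Gamma^{(1)}(E)\le0.30\sup_{E'\le E-w_0}\Gamma^{(1)}(E').
\end{equation}
For the $1^3P_0$ level at $2261$~MeV, $E-w_0$ lies below the $D\pi$ threshold. The one-loop width of $159$~MeV is then exact at that energy, so nested loops do not close the gap to the measured $229\pm16$~MeV~\cite{PDG}. For the two axial states, suppose that $\Gamma^{(1)}$ is no larger at lower energies. Their widths of $13$ and $162$~MeV can then grow at most to $17$ and $211$~MeV, still below the measured $31.3\pm1.9$ and $314\pm29$~MeV.

Equation~(\ref{conv}) is linear in $\Sigma^{(1)}$. Hence any linear relation among one-loop self-energies that holds at all energies remains true to all orders. This includes the equal shifts and the vanishing $S$-$D$ mixing found in Ref.~\cite{Barnes} for degenerate channels. With physical thresholds,
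\begin{equation}
|\Sigma_{SD}(E)|\le1.30\sup_{E'\le E}|\Sigma^{(1)}_{SD}(E')| .
\end{equation}
The angle of $-25^\circ$ fitted in Ref.~\cite{Hao}, with diagonal masses of $2658$ and $2759$~MeV, requires an off-diagonal element of $\frac12(101~{\rm MeV})\tan50^\circ=60$~MeV. Nested loops can supply it only if the one-loop element already reaches $46$~MeV at the same or a lower energy.

\subsection{$2P$-wave states and omitted diagrams}

Equation~(\ref{conv}) also holds for the $2P$ states. Their main channels are open, however, and the tabulated one-loop data do not bound the real part of the correction. We therefore do not settle the difference between the ranges $2816$--$3234$~MeV of Ref.~\cite{Hao} and $2673$--$2900$~MeV of Ref.~\cite{Ni2}. Excited daughters, strange channels and the splitting of light mesons are absent from the mass shifts used here.

Crossed loops are also omitted, but they can be controlled in a symmetric limit. Take a static charm quark, and let the 16 states of the $\pi$, nonstrange $\eta$, $\rho$ and $\omega$ have a common mass and wave function. The vertex changes the spin-flavor label of the antiquark from $i$ to $j$ and emits a meson labeled $(i,j)$. The factor $\bm\sigma\cdot\hat{\bm p}$ is unitary and can be absorbed in the meson operators. The result is a $U(4)$ impurity coupled to a matrix field, as in Ref.~\cite{IP}.

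In the imaginary-time propagator, each pairing of emissions and absorptions then contributes a positive integral times $16^{-g}$. Here $g$ is its genus~\cite{tHooft}, which vanishes precisely for nested loops. Replacing all these factors by one gives a displaced oscillator, whose shift is $d_0$. In this limit, each crossed diagram is thus suppressed by at least $1/16$, and the full shift lies between $\Delta$ and $d_0$. At fixed bare coupling, Eq.~(\ref{mass}) with the nested values of $Z$ and $x$ therefore encloses the full shift as well.

\section{Summary}\label{sec:sum}

We have extended the coupled channel description of the charmed mesons from one loop to all nested loops, with spin symmetry imposed on the dressing of the daughters. The main results are the following.
\begin{itemize}
\item The masses, widths and mixings of all levels follow from the one-loop self-energy through the single average in Eq.~(\ref{conv}).
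\item The $c\bar q$ probability and the mass shift of the $D$ obey the two-sided bounds in Eqs.~(\ref{low})--(\ref{mass}). The lower bound on the probability is optimal, and the upper bound is optimal through second order.
\item With the vertices of Ref.~\cite{Hao} and $k=1$, the $D$ is $77.1\%$--$78.5\%$ $c\bar u$, and its mass is lowered by $400$--$445$~MeV.
\item Equation~(\ref{F1}) gives the all-order shift from any closed channel to within $3.5\%$, using only one-loop input.
\item The corrections to the widths and to the $S$-$D$ element are at most $30\%$ of the largest one-loop value at the same or a lower energy.
\end{itemize}
A new fit of the spectrum, including the real parts of the open channels, requires the full vertex functions and remains to be done.

\begin{thebibliography}{99}
\bibitem{Heikkila} K. Heikkil\"a, S. Ono and N. A. T\"ornqvist, Phys. Rev. D {\bf 29}, 110 (1984).
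\bibitem{Barnes} T. Barnes and E. S. Swanson, Phys. Rev. C {\bf 77}, 055206 (2008).
\bibitem{Burns} T. J. Burns, Phys. Rev. D {\bf 90}, 034009 (2014).
\bibitem{Hao} W. Hao, M. A. Sultan and E. Wang, arXiv:2411.02976.
\bibitem{Ni1} R.-H. Ni, J.-J. Wu and X.-H. Zhong, arXiv:2312.04765.
\bibitem{Ni2} R.-H. Ni, J.-J. Wu and X.-H. Zhong, arXiv:2605.17832.
\bibitem{Hecht} M. B. Hecht, M. Oettel, C. D. Roberts, S. M. Schmidt, P. C. Tandy and A. W. Thomas, Phys. Rev. C {\bf 65}, 055204 (2002).
\bibitem{Dodd} L. R. Dodd, A. W. Thomas and R. F. Alvarez-Estrada, Phys. Rev. D {\bf 24}, 1961 (1981).
\bibitem{Kane} C. L. Kane, P. A. Lee and N. Read, Phys. Rev. B {\bf 39}, 6880 (1989).
\bibitem{Reiter} G. F. Reiter, Phys. Rev. B {\bf 49}, 1536 (1994).
\bibitem{IP} N. Iizuka and J. Polchinski, JHEP {\bf 10}, 028 (2008).
\bibitem{BK} D. J. Broadhurst and D. Kreimer, Nucl. Phys. B {\bf 600}, 403 (2001).
\bibitem{PDG} S. Navas {\it et al.} (Particle Data Group), Phys. Rev. D {\bf 110}, 030001 (2024).
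\bibitem{tHooft} G. 't Hooft, Nucl. Phys. B {\bf 72}, 461 (1974).
\end{thebibliography}

\end{document}
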